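\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cY{\mathcal Y}\def\cN{\mathcal N}
\def\om{\omega}\def\de{\delta}\def\ep{\epsilon}\def\si{\sigma}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\ord}{ord}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title[Hypersurface germs without fast cycles]
{Classifying hypersurface germs without fast cycles\\
(and the inner metrically conical surface germs in $\C^3$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
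\setcounter{tocdepth}{1}
\begin{abstract}
We classify the isolated surface singularities in $(\C^3,o)$ that are inner
metrically conical (IMC). More generally, we classify in every dimension
$n\ge2$ the isolated hypersurface singularities that have no fast cycles.

These germs are exactly the perturbations, of a prescribed shape, of triangular
weighted-homogeneous complete intersections with an isolated singularity. Each
carries a finite sequence of numbers, similar to the Puiseux characteristic of a
plane branch. We determine which sequences occur and prove that the sequence is a
complete invariant of equisingularity. This lists all the ambient topological
types of isolated IMC germs in $(\C^3,o)$.

For normal hypersurface germs of any dimension we also get a necessary and
sufficient condition for fast loops. It is read off the approximate roots of the
equation.
\end{abstract}
\maketitle
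\tableofcontents

\section{Introduction}
\subsection{}
A complex-analytic germ $X$ is homeomorphic to the cone over its link. It is
\emph{inner metrically conical} (IMC) if some such homeomorphism is bi-Lipschitz
for the path metrics. Curve germs are always IMC. Surface germs need not be
\cite{BF}, because their links can carry essential loops that shrink faster than
linearly. In higher dimensions there are similar cycles of higher dimension,
\cite{BFGO}, \cite{KM2}.

Which germs are IMC? For a given normal surface germ this can be decided from a
resolution of the maximal ideal \cite{BNP}, or from the discriminant of a
projection to the plane \cite{KM1}. Lists of IMC germs are known within special
classes, e.g.\ Brieskorn--Pham surfaces \cite{BFN} and rational surfaces
\cite{Pe}. In higher dimensions \cite{BFGO}, \cite{KM1}, \cite{KM2} give
obstructions.

Kerner and Mendes \cite[\S1.1]{KM1} discuss the problem of classifying the IMC
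germs in $(\C^3,o)$ up to ambient topological equivalence. In view of the many
examples produced by their criterion, they regard a classification as ``in some
sense impossible''.

We show that for isolated singularities there is a classification, and that it
resembles that of plane branches. Moreover, it is the case $n=2$ of a
classification of the germs without fast cycles in all dimensions.

\subsection{The classification}
Let $X=V(f)\subset(\C^n_x\times\C_z,o)$, where $n\ge2$ and $f$ is a Weierstrass
polynomial in $z$ of degree $p=\operatorname{mult}X\ge2$.

\subsubsection{}
Fix integers $m_j\ge2$ and rational numbers $\om_j$, for $j=1,\dots,g$,
satisfying
\begin{equation}\label{Eq.growth}
\om_1\ge1,\qquad \om_{j+1}>\de_j,\qquad\text{where }\ \de_j:=m_j\om_j.
\end{equation}
Give weight $1$ to $x_1,\dots,x_n$ and weight $\om_j$ to a new variable $w_j$.
A \emph{tower} with the \emph{characteristic} $\{(m_j,\om_j)\}_j$ is a complete
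intersection $Y=V(P_1,\dots,P_g)\subset\C^{n+g}$, where $P_j(x,w_1,\dots,w_j)$ is
weighted-homogeneous and monic of degree $m_j$ in $w_j$. We call $f$ (and $X$) a
\emph{perturbation} of $Y$ if $f=f_{g+1}$ for the recursion
\begin{equation}\label{Eq.recursion}
f_1=z+h(x),\qquad f_{j+1}=(P_j+H_j)(x,f_1,\dots,f_j).
\end{equation}
Here $h(o)=0$ and all terms of $H_j$ have weight $>\de_j$. The details are in
\S\ref{Sec.towers}, and fast cycles are defined in \S\ref{Sec.fast}.

\medskip\noindent{\bf Theorem \ref{Thm.main}.}
{\em Let $X$ be normal and $1\le k<\codim_X\Sing X$. Then $X$ has no fast cycles
of dimensions $1,\dots,k$ iff $f$ is a perturbation of a tower $Y$ with
$\codim_Y\Sing Y>k$.}

\medskip\noindent{\bf Corollary \ref{Cor.isolated}.}
{\em An isolated hypersurface singularity has no fast cycles iff it is a
perturbation of a tower with an isolated singularity. This condition is necessary
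for the IMC property. For $n=2$ it is also sufficient.}

\medskip
No weights or non-degeneracy are assumed on $f$. A finite algorithm either
produces the tower or detects a fast loop.

\subsubsection{}
It remains to classify the towers. For $k\in\Z$ and $\eta\in\Q$ put
\[
e_j(k,\eta):=\#\{i\le j\mid k\om_i\equiv\eta\}-\#\{i\le j\mid k\de_i\equiv\eta\},
\]
where $\equiv$ is congruence modulo $\Z$. Call a sequence satisfying
\eqref{Eq.growth} \emph{$n$-admissible} if
\begin{equation}\label{Eq.admissible}
n+e_j(k,0)\le\max\{0,\ e_j(k,k\de_j)+1\}\qquad\text{for all $j,k$ with }k\de_j\notin\Z.
\end{equation}
The condition is periodic in $k$, so this is a finite check.

\medskip\noindent{\bf Theorem \ref{Thm.classification}.}
{\em The equisingularity classes of $n$-dimensional isolated hypersurface
singularities without fast cycles are in bijection with the $n$-admissible
sequences. Two such germs are equisingular iff their generic plane sections are.
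In particular, the classes of isolated IMC singularities in $(\C^3,o)$ are in
bijection with the $2$-admissible sequences.}

\medskip
Equisingular germs are ambient topologically equivalent. Thus the list contains
every topological type of isolated IMC singularity in $(\C^3,o)$. Some
consequences for isolated singularities:
\begin{itemize}
\item In any dimension, the lowest order form of an IMC hypersurface germ is a
power of a form defining a \emph{smooth} projective hypersurface
(Corollary \ref{Cor.cone}).
\item In any dimension, the classes of IMC hypersurface germs of prime
multiplicity $p$ are exactly those of $z^p=x_1^b+\dots+x_n^b$ with $b\ge p$
(\S\ref{Sec.prime}).
\item The IMC germs in $(\C^3,o)$ of multiplicity $\le7$ fall into four explicit
series (\S\ref{Sec.height.two}).
\end{itemize}
Two points are not settled here. For $n\ge3$ we do not determine which of the
germs without fast cycles are IMC. And we do not prove that distinct
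equisingularity classes in the list have distinct ambient topological types.

\subsection{The origins of the method}
The polynomials $f_j$ are the approximate roots of Abhyankar and Moh \cite{AM},
and the filtrations of \S\ref{Sec.roots} are MacLane's augmented valuations
\cite{ML}. Proposition \ref{Prop.roots} is a form of Abhyankar's irreducibility
test, compare \cite{PW} for residue fields that are not algebraically closed.
The degeneration of \S\ref{Sec.degeneration} is modelled on Teissier's
degeneration of a branch to its monomial curve \cite{Te2}, see also \cite{MS}.
Fast cycles were obtained from Milnor fibres in \cite{BFGO} and \cite{KM2}.
Condition \eqref{Eq.admissible} is a quasi-smoothness criterion of the kind found
in \cite{IF}.

The new point is that the absence of fast loops forces $f$ to pass Abhyankar's
test. Then $X$ degenerates to a \emph{reduced complete intersection}, however
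non-reduced its tangent cone is, and the fast cycles become the vanishing cycles
of this degeneration.

\subsection{The structure of the paper}
In \S\ref{Sec.prep} we define fast cycles, run the algorithm and construct the
degeneration. In \S\ref{Sec.detect} we prove the criterion for fast cycles. In
\S\ref{Sec.class} we classify the towers and give examples.

\subsection{Notations and conventions}\label{Sec.conventions}
\begin{enumerate}[\bf i.]
\item Throughout, $X=V(f)$ is a reduced singular hypersurface germ of dimension
$n\ge2$. The $z$-axis does not lie in the tangent cone $T_X$, i.e.\ the covering
$X\to(\C^n_x,o)$ is convenient in the sense of \cite{KM1}. We take
$f\in\C\{x\}[z]$ monic of degree $p=\ord f$.
\item A holomorphic function $s$ on a complex space has a Milnor fibre at each
point of $V(s)$, \cite{Le}. Let $y$ be a generic point of an irreducible
subvariety $S\subset V(s)$. By Thom's isotopy lemmas, the Milnor fibre at $y$ is
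homotopy equivalent to the Milnor fibre of $s$ on a generic slice through $y$ of
codimension $\dim S$. If the former is smooth, so is the latter.
\item The Milnor fibre of a (non-smooth) isolated complete intersection
singularity of dimension $c\ge1$ is homotopy equivalent to a wedge of $\mu>0$
spheres $S^c$, \cite{Ha}, \cite{Lo}.
\item Let $s:\cY\to\C$ be a flat family of local complete intersections and
$Y=V(s)$. Then the Milnor fibres of $s$ have $\tilde H_i(\,\cdot\,,\Z)=0$ for
$i<\codim_Y\Sing Y$. Indeed, over any field of coefficients the shifted vanishing
cycles form a perverse sheaf supported on $\Sing Y$, \cite[Ch.~5, 6]{Di}.
\item Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}: the zero set of
a non-zero function on an irreducible germ of dimension $n+1$ cannot be
disconnected by removing an analytic subset of dimension $<n-1$.
\item Isolated hypersurface singularities are called \emph{equisingular} if they
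are joined by a chain of isomorphisms and of families satisfying the Whitney
conditions along the parameter space. Such families are exactly the
$\mu^*$-constant ones. They preserve the ambient topological types of the germ and
of its generic plane section, \cite{Te1}, \cite{BS}.
\end{enumerate}

\section{Preparations}\label{Sec.prep}
\subsection{Fast cycles}\label{Sec.fast}
For $\xi\in\C^{n+1}\setminus o$ and $0<t\ll\ep\ll1$ put
\[
M(\xi):=X\cap Ball_{\ep t}(t\xi).
\]
Up to rescaling this is the Milnor fibre at $\xi$ of the degeneration of $X$ to
$T_X$. So its homotopy type is well defined, and shrinking $\ep$ (with $t$ small
enough) is a homotopy equivalence.

\begin{Definition}
Let $k\ge1$. The germ $X$ has a \emph{fast cycle of dimension $k$} if
$H_k(M(\xi),\Z)\ne0$ for some $\xi\neq o$. For $k=1$ we speak of a
\emph{fast loop}.
\end{Definition}
Thus a fast cycle has size $o(t)$, but bounds no chain of size $\ep t$. This is a
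homological form of the notions of \cite{BFGO}, \cite{KM1}, \cite{KM2}. The next
lemma is the corresponding form of their obstruction.

\begin{Lemma}\label{Lem.IMC}
An IMC germ has no fast cycles.
\end{Lemma}
\begin{proof}
By \cite{KO}, $X$ is a finite union of closed sets on each of which the inner and
outer metrics are equivalent. Two points of a connected subset $K\subset X$ are
joined by a chain of distinct such sets, consecutive ones meeting in $K$. So the
diameter of $K$ in the inner metric of $X$ is at most $C\cdot\operatorname{diam}K$,
with $C$ independent of $K$.

Let $K$ be a connected component of $X\cap Ball_{\ep't}(t\xi)$, where
$\ep'\ll\ep$. Send $K$ to the cone by the bi-Lipschitz map and rescale by $1/t$.
The image has diameter $O(\ep')$ and lies in a fixed compact part of the cone.
A compact polyhedron is uniformly locally contractible. Hence the image contracts
inside a set whose diameter tends to zero with $\ep'$, uniformly in $t$.
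Therefore $K$ contracts inside $X\cap Ball_{\ep t}(t\xi)$. As the passage from
$\ep'$ to $\ep$ is a homotopy equivalence, $H_k(M(\xi),\Z)=0$ for $k\ge1$.
\end{proof}

\subsection{Towers and their perturbations}\label{Sec.towers}
Call an element of $\C\{x\}[w_1,w_2,\dots]$ \emph{$j$-standard} if its degree in
$w_i$ is less than $m_i$ for all $i\le j$. In a tower we normalize each
$P_j\in\C[x,w_1,\dots,w_j]$, of weight $\de_j$, so that $P_j-w_j^{m_j}$ is
$j$-standard. Put
\[
A_0=\C[x],\qquad A_j=A_{j-1}[w_j]/(P_j),\qquad Y_j=\operatorname{Spec}A_j\subset\C^{n+j},\qquad Y=Y_g.
\]
The $j$-standard monomials in $w_1,\dots,w_j$ form a basis of $A_j$ over $\C[x]$.
The maps $Y_j\to Y_{j-1}$ are finite and surjective, and $x=0$ only at the origin
of $Y_j$. The locus $\Sing Y$ is defined by the Jacobian minors.

Call the tower \emph{non-degenerate} if $\Sing Y=\{o\}$. Then
$dP_1,\dots,dP_g$ are independent along $Y\setminus o$. By surjectivity, all the
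towers $Y_j$ are non-degenerate as well.

In a perturbation \eqref{Eq.recursion} we take $h\in\C\{x\}$ with $h(o)=0$, and
$j$-standard elements $H_j\in\C\{x\}[w_1,\dots,w_j]$ with all terms of weight
$>\de_j$. By induction, the $j$-standard monomials in $f_1,\dots,f_j$ are monic in
$z$, one of each degree $<m_1\cdots m_j$, and $f_{j+1}$ is monic of degree
$m_1\cdots m_j$.

\subsection{The approximate roots}\label{Sec.roots}
Suppose $h$ and $(P_i,H_i)_{i<j}$ are given, together with a weight
$\om_j>\de_{j-1}$ (or $\om_1\ge1$, if $j=1$). Every $\phi\in\C\{x\}[z]$ has a
unique expansion $\phi=\Phi(x,f_1,\dots,f_j)$ with
$\Phi\in\C\{x\}[w_1,\dots,w_j]$ being $(j-1)$-standard. Let $\nu_j(\phi)$ be the
lowest weight in $\Phi$. Let $\ini_j(\phi)\in A_{j-1}[w_j]$ be the part of $\Phi$
of this weight.

\begin{Lemma}\label{Lem.mult}
If $A_{j-1}$ is a domain then $\ini_j(\phi\psi)=\ini_j(\phi)\cdot\ini_j(\psi)$.
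\end{Lemma}
\begin{proof}
The product of two expansions is made standard by the substitutions
\[
w_i^{m_i}\ \mapsto\ (w_i^{m_i}-P_i)-H_i+w_{i+1},\qquad i<j.
\]
The process terminates: each new monomial has a smaller degree in $z$, or the same
degree in $z$ and a smaller total degree in $w$. The terms $H_i$ and $w_{i+1}$ have
weight $>\de_i$. So the process never lowers the weight, and on the part of lowest
weight it is the reduction modulo $P_1,\dots,P_{j-1}$. The result is non-zero, as
$A_{j-1}[w_j]$ is a domain.
\end{proof}

\begin{Proposition}\label{Prop.roots}
One of the following holds.
\begin{enumerate}[\bf a.]
\item $f$ is a perturbation of a tower for which $A_g$ is a domain.
\item For some $j$ there are $h$, $(P_i,H_i)_{i<j}$ and $\om_j$ as above, such
that $A_{j-1}$ is a domain, the expansion of $f$ and $Q:=\ini_j(f)$ are monic in
$w_j$ of the same degree, and $Q$ has at least two distinct irreducible factors
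over the fraction field of $A_{j-1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
At stage $j$ we assume that $A_{j-1}$ is a domain and that
\begin{equation}\label{Eq.expansion}
f=f_j^N+a_2f_j^{N-2}+\dots+a_N,\qquad N\ge2,\qquad\deg_za_l<\deg_zf_j,
\end{equation}
with $\nu_{j-1}(a_l)>l\de_{j-1}$. For $j=1$ the last condition is replaced by
$\nu_0(a_l):=\ord a_l\ge l$. To start, write $f=z^p+a(x)z^{p-1}+\cdots$ and take
$h=a/p$.

{\bf Step 1.} Put $\om_j:=\min_l\nu_{j-1}(a_l)/l$. This is finite, as $f$ is
square-free, and it satisfies \eqref{Eq.growth}. Then $Q=\ini_j(f)$ is monic of
degree $N$ in $w_j$, has no term with $w_j^{N-1}$, and differs from $w_j^N$. If
$Q$ has two distinct irreducible factors, we are in case {\bf b}.

Otherwise $Q=P_j^M$, with $P_j$ monic and irreducible of some degree $m_j$. Here
$m_j\ge2$, since $Q=(w_j-c)^N$ would force $c=0$. The coefficients of a monic
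$M$-th root are universal polynomials over $\Q$ in the coefficients of $Q$. Hence
$P_j$ lies in $A_{j-1}[w_j]$ and is weighted-homogeneous. The ring $A_j$ is free
over $A_{j-1}$, so it embeds in the field
$\operatorname{Frac}(A_{j-1})[w_j]/(P_j)$. Thus $A_j$ is a domain.

{\bf Step 2.} Take $F\in\C\{x\}[z]$, monic of degree $m_1\cdots m_j$, with
$\ini_j(F)=P_j$. For example, take $F=P_j(x,f_1,\dots,f_j)$. Expand
\[
f=F^M+b_1F^{M-1}+\dots+b_M,\qquad\deg_zb_l<\deg_zF.
\]
By Lemma \ref{Lem.mult} we have $\nu_j(f-F^M)>M\de_j$. The expansions of the $b_l$
are $j$-standard. So the forms $\ini_j(b_l)P_j^{M-l}$ have distinct degrees in
$w_j$ and cannot cancel. Therefore $\nu_j(b_l)>l\de_j$ for all $l$.

If $b_1\ne0$, replace $F$ by $F+b_1/M$. This preserves $\ini_j(F)$ and lowers
$\deg_zb_1$. After finitely many replacements $b_1=0$. Put $f_{j+1}:=F$. It has the
form \eqref{Eq.recursion}. If $M=1$ then $f=f_{j+1}$, which is case {\bf a}. If
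$M\ge2$ we have reached stage $j+1$, with $M<N$.
\end{proof}

\subsection{The degeneration}\label{Sec.degeneration}
Suppose either that $f$ is a perturbation of a tower (then put $j=g$ and
$Q=P_g$), or that we are in case {\bf b}. Let $G=Q+(\text{terms of higher weight})$
be the expansion of $f$. The functions $x,f_1,\dots,f_j$ embed $X$ in $\C^{n+j}$,
with the equations
\begin{equation}\label{Eq.embedding}
P_i+H_i-w_{i+1}=0\quad(i<j),\qquad G=0.
\end{equation}
Fix $D$ divisible by $p!$ and by the denominators of the weights. Substitute
$x=s^Du$ and $w_i=s^{D\om_i}v_i$, and divide each equation by the highest possible
power of $s$. We get a space $\cY$ over the domain
$\Omega=\{(u,s)\mid\|s^Du\|<\ep_0\}$. Its fibres over the $s$-axis are
\[
\cY_s\cong X\quad(s\ne0),\qquad\cY_0=V(P_1,\dots,P_{j-1},Q).
\]

\begin{Lemma}\label{Lem.degeneration}
\begin{enumerate}
\item $\cY$ is a complete intersection, finite and flat of degree $p$ over
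$\Omega$.
\item $X$ has a fast cycle of dimension $k$ iff $H_k\ne0$ for the Milnor fibre of
$s$ at some point of $\cY_0$ with $u\neq0$. If $X$ is normal, the same holds with
$\cY$ replaced by its normalization.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Over each point of $\Omega$ we have $j$ equations in $v_1,\dots,v_j$. They
have exactly $p$ solutions, counted with multiplicities. For $s\ne0$ these
correspond to the roots of $f(s^Du,z)$, and for $s=0$ the system is triangular and
monic. By conservation of number, a nearby fibre has $p$ solutions close to the
given ones, hence no others. So $\cY\to\Omega$ is finite and flat.

(2) The map $\rho(u,v,s)=\big(u,\ s^{D(\om_1-1)}v_1-s^{-D}h(s^Du),\ s\big)$ is
holomorphic and finite. For $s\ne0$ it sends $\cY_s$ isomorphically onto
$s^{-D}X$. Therefore $M(\xi)$ is homotopy equivalent to the disjoint union of the
Milnor fibres of $s$ at the points of $\rho^{-1}(\xi,0)$. At these points
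$\xi\ne o$ iff $u\ne0$. If $X$ is normal, the normalization of $\cY$ is an
isomorphism over $s\ne0$, and the same argument applies.
\end{proof}

Part (1) holds for any polynomial given by \eqref{Eq.recursion}. Restricting to
$\|u\|\le1$ we get $|z|\le C\|x\|$ on its zero set. So every perturbation of a
tower is a Weierstrass polynomial of order $p=m_1\cdots m_g$. If the tower is
non-degenerate, then $s$ is a submersion along $Y\setminus o$, and hence $X$ has an
isolated singularity.

\subsection{Equisingular families}
\begin{Lemma}\label{Lem.Whitney}
Let $E_i=E_i^0+(\text{terms of higher weight})$ be germs in $(x,w)$, depending
holomorphically on parameters $\tau$, where each $E_i^0$ is weighted-homogeneous.
Suppose that for $\tau=\tau_0$, at each point of $V(\{E_i^0\})\setminus o$, one has
$x\ne0$ and the $dE_i^0$ are independent. Then the family $V(\{E_i\})$ satisfies the
Whitney conditions along the parameter space near $\tau_0$.
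\end{Lemma}
\begin{proof}
Put $x=tu$ and $w_i=t^{\om_i}v_i$, with $t>0$ and $(u,v)$ on the unit sphere.
Divide the equations by the corresponding powers of $t$. For small $t$ and
$\tau-\tau_0$ their differentials in $(u,v)$ are uniformly independent on the zero
set, and $\|u\|$ is bounded below there. So $\partial_\tau$ lifts to a tangent
vector with bounded components in $(u,v)$. All the weights are $\ge1$, hence its
components in $(x,w)$ are $O(t)=O(\|x\|)$. This is Verdier's condition $(w)$, which
implies the Whitney conditions \cite{Ve}.
\end{proof}

\section{Detecting fast cycles via the approximate roots}\label{Sec.detect}
\subsection{The criterion}
\begin{Theorem}\label{Thm.main}
Let $X$ be normal and $1\le k<\codim_X\Sing X$. Then $X$ has no fast cycles of
dimensions $1,\dots,k$ iff $f$ is a perturbation of a tower $Y$ with
$\codim_Y\Sing Y>k$.
\end{Theorem}
\begin{proof}
The direction $\Leftarrow$ follows from Lemma \ref{Lem.degeneration} and
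\S\ref{Sec.conventions}.iv. For the converse apply Proposition \ref{Prop.roots}.
\begin{itemize}
\item In Steps 1 and 2 we show that case {\bf b} gives a fast loop.
\item In Step 3 we show that in case {\bf a} a component of $\Sing Y$ of
codimension $c\le k$ gives a fast cycle of dimension $c$.
\end{itemize}

{\bf Step 1.} Assume case {\bf b}. Let $\cN\to\cY$ be the normalization and
$\cN_0=V(s)\subset\cN$. Every component of $\cN_0$ has dimension $n$ and is finite
over $\C^n_u$, so it maps onto $\C^n_u$. We need three properties.
\begin{enumerate}[\bf i.]
\item \emph{$\cN_0$ is reduced.} Take a point $u_0$ at which the lowest order
form of the discriminant of $f$ does not vanish. Near $(u_0,0)$ the covering
$\{f(tu,z)=0\}\to\{(u,t)\}$ is unramified over $t\ne0$. As $p!$ divides $D$, it
becomes trivial after the substitution $t=s^D$. So $\cN\to\Omega$ is unramified
over $(u_0,0)$, and $\cN_0$ is generically reduced. A Cartier divisor on a normal
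space has no embedded components. Hence $\cN_0$ is reduced.
\item \emph{All the components of $\cN_0$ pass through one point.} The set
$V(u)\subset\cN$ is cut out by $n$ equations and is finite over the $s$-axis. So it
has pure dimension one. Over each $s\ne0$ it has a single point, the origin of
$X$. Hence it has a single point $o$ over $s=0$. Every component of $\cN_0$ meets
$V(u)$, and thus contains $o$.
\item \emph{$\cN_0$ is reducible.} Indeed, it maps onto $\cY_0$, and distinct
irreducible factors of $Q$ give distinct components of $\cY_0$.
\end{enumerate}
Apply \S\ref{Sec.conventions}.v to the normal germ $(\cN,o)$. Two components of
$(\cN_0,o)$ meet along an irreducible set $S$ of dimension $n-1\ge1$.

{\bf Step 2.} Take a generic point $y\in S$, so $u(y)\ne0$. Let $M_y$ be the
Milnor fibre of $s$ at $y$.

The space $M_y$ is connected. Indeed, the total space of the Milnor fibration is
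connected, as $\cN$ is normal. And the fibration has a section, as $s$ is a
submersion at the smooth points of the reduced divisor $\cN_0$ near $y$.

The space $M_y$ is smooth. Indeed, the closure of $\bigcup_{s\ne0}\Sing\cN_s$
meets $\cN_0$ in dimension at most $\dim\Sing X\le n-2$, so it avoids $y$.

By \S\ref{Sec.conventions}.ii, $M_y$ is homotopy equivalent to the Milnor fibre on
a slice transverse to $S$. This is a compact connected Riemann surface. Its
boundary is the link of the curve cut on $\cN_0$ by the slice, and this curve has
at least two branches. Thus $H_1(M_y,\Z)\ne0$. By Lemma \ref{Lem.degeneration},
$X$ has a fast loop.

{\bf Step 3.} Assume case {\bf a}, so $\cY_0=Y$ is reduced. Suppose $\Sing Y$ has
a component $S$ of codimension $c$, with $1\le c\le k$. Then
$\dim S=n-c>\dim\Sing X\ge0$. As in Step 2, at a generic point $y\in S$ one has
$u\ne0$ and the Milnor fibre of $s$ is smooth.

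A transverse slice cuts on $Y$ an isolated complete intersection singularity of
dimension $c$. It is singular at $y$, because $dP_1,\dots,dP_g$ are dependent
there. The slice of $\cY$ is a smoothing of it. By \S\ref{Sec.conventions}.ii--iii
the Milnor fibre at $y$ has $H_c\ne0$. So $X$ has a fast cycle of dimension $c$.
\end{proof}

\subsection{Isolated singularities}
\begin{Corollary}\label{Cor.isolated}
Let $X$ have an isolated singularity. Consider the conditions:
\begin{enumerate}
\item $X$ is IMC;
\item $X$ has no fast cycles;
\item $f$ is a perturbation of a non-degenerate tower.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. For $n=2$ all three are equivalent.
\end{Corollary}
\begin{proof}
Lemma \ref{Lem.IMC} gives $(1)\Rightarrow(2)$. Theorem \ref{Thm.main} with
$k=n-1$ gives $(2)\Rightarrow(3)$. Under (3) the function $s$ is a submersion
along $Y\setminus o$. So all the connected components of all the $M(\xi)$ are
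contractible, which gives (2).

Let $n=2$ and assume (3). By \cite[Theorem 7.5, Corollary 1.8]{BNP}, a normal
surface germ that is not IMC contains loops $\gamma_t$ in its links of radius $t$,
of length $o(t)$ and non-contractible in the link. Along some sequence $t\to0$ the
loops $\gamma_t/t$ converge to a point $\xi$. Then $\gamma_t$ lies in a component
of $M(\xi)$, so it contracts in $X\setminus o$. But $X\setminus o$ retracts to the
link. This contradiction gives (1).
\end{proof}

In \cite[\S3.3]{KM1} it is shown that a \emph{reduced} projectivized tangent cone
of an isolated IMC surface singularity (a strictly complete intersection) is
smooth. For hypersurfaces we can remove the restrictions on reducedness and on the
dimension.

\begin{Corollary}\label{Cor.cone}
Let $X$ be an isolated hypersurface singularity without fast cycles. Then the
reduced hypersurface $\P T_X^{red}\subset\P^n$ is smooth.
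\end{Corollary}
\begin{proof}
The set $T_X$ is the image of $Y$ under the map $\rho$ of Lemma
\ref{Lem.degeneration}. Let $h_1$ be the linear part of $h$. If $\om_1>1$, the image
is the hyperplane $V(z+h_1)$. If $\om_1=1$, it is $V(P_1(x,z+h_1))\cong Y_1$, which
is smooth off the origin.
\end{proof}

\begin{Example}
\begin{enumerate}[\bf i.]
\item Let $f=z^p-\sum x_i^{b_i}$, where
$p\le b_1=\dots=b_c<b_{c+1}\le\dots\le b_n$ and $c<n$. This is a perturbation of
the tower $V(w_1^p-x_1^{b_1}-\dots-x_c^{b_1})$, which is singular in codimension
$c$. By Theorem \ref{Thm.main} and Step 3 of its proof, the least dimension of a
fast cycle is $c$.
\item Let $f=z^p+za_1(x)+a_0(x)$ define a normal germ, with $p\ge3$ and
$\frac{\ord a_1}{p-1}<\frac{\ord a_0}{p}$. Then $Q$ is divisible by $w_1$ but not
by $w_1^2$. This is case {\bf b}, so $X$ is never IMC. (This corrects an example in
\S3.2.3 of the April 2024 version of \cite{KM1}.)
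\end{enumerate}
\end{Example}

\section{The classification}\label{Sec.class}
\subsection{The characteristics that occur}
\begin{Proposition}\label{Prop.exist}
A sequence satisfying \eqref{Eq.growth} is the characteristic of a non-degenerate
tower of dimension $n$ iff it is $n$-admissible.
\end{Proposition}
\begin{proof}
Let $\si$ be the linear map that fixes $x$ and multiplies each $w_l$ by
$e^{2\pi i\om_l}$. It has finite order. A weighted-homogeneous polynomial of weight
$\lambda$ is an eigenfunction of $\si$, with the eigenvalue $e^{2\pi i\lambda}$. So
it vanishes at the fixed points of $\si^k$ whenever $k\lambda\notin\Z$.

{\bf Step 1.} (Necessity.) Let the tower be non-degenerate. Fix $j,k$ with
$\eta:=k\de_j\notin\Z$, and suppose $r:=n+e_j(k,0)>0$. Let $Z\subset Y_j$ be the
fixed locus of $\si^k$. Inside the fixed linear subspace it is cut out by those
$P_i$ for which $k\de_i\in\Z$. So $\dim Z\ge r$.

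Take the rows $i\le j$ of the Jacobian matrix of $Y_j$ with $k\de_i\equiv\eta$.
Along $Z$ their only non-zero entries are the $\partial P_i/\partial w_l$ with
$k\om_l\equiv\eta$. These form a matrix of size $a\times b$, where $a\ge1$ and
$b-a=e_j(k,\eta)$. It has rank $a$ on the non-empty set $Z\setminus o$, so
$b\ge a$. It vanishes at $o$, as $\de_i>\om_l$ for $l\le i$. The locus where such a
matrix drops rank has codimension at most $b-a+1$. Hence $r\le e_j(k,\eta)+1$.

{\bf Step 2.} (The linear system.) Let the sequence be admissible. Suppose a
non-degenerate $Y_{j-1}$ has been constructed, starting from $Y_0=\C^n$. Take the
manifold $W=(Y_{j-1}\setminus o)\times\C_{w_j}$. Let $L$ be the part of
$A_{j-1}[w_j]$ of weight $\de_j$. A generic element of $L$ is monic in $w_j$, up to
a scalar. We must show that it cuts a smooth hypersurface on $W$.

Take $y\in W$, and let $k>0$ be minimal with $\si^k(y)=y$. We claim:
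\begin{itemize}
\item if $k\de_j\in\Z$, then some element of $L$ does not vanish at $y$;
\item if $k\de_j\notin\Z$, then the differentials of the elements of $L$ span the
eigenspace of $\si^k$ on $T^*_yW$ with the eigenvalue $e^{2\pi ik\de_j}$.
\end{itemize}
If $w_j(y)\ne0$ then $k\om_j\in\Z$, so $k\de_j\in\Z$, and we take $w_j^{m_j}$.
Let $w_j(y)=0$. Interpolate along the finite $\si$-orbit of $y$ and average. This
gives $\phi\in A_{j-1}[w_j]$, an eigenfunction of $\si$ with the eigenvalue
$e^{2\pi i\de_j}$, that has the required value or differential at $y$.

Expand $\phi=\sum c_\alpha(x)w^\alpha$ in $(j-1)$-standard monomials. Drop the
terms divisible by $w_j^2$, which does not change the $1$-jet at $y$. Each
remaining $w^\alpha$ has weight $\lambda_\alpha\equiv\de_j$. By
\eqref{Eq.growth},
\[
\lambda_\alpha\le\om_j+\sum_{i<j}(m_i-1)\om_i<2\om_j\le\de_j.
\]
Take a coordinate with $x_l(y)\ne0$. Then $x_l^{\de_j-\lambda_\alpha}w^\alpha\in L$.
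In the first case one of these elements does not vanish at $y$. In the second case
all the $w^\alpha$ vanish at $y$, so $d\phi|_y$ is a combination of the
differentials of these elements. This proves the claim.

{\bf Step 3.} (Sufficiency.) By Bertini's theorem, a generic $P_j\in L$ cuts a
smooth hypersurface off the base locus. By the claim, the base locus is a finite
union of the sets $W_k$ of points of exact period $k$, where $k\de_j\notin\Z$.

Suppose such a $W_k$ is non-empty. The forms $dP_1,\dots,dP_{j-1}$ are independent
eigenvectors of $\si^k$ at its points. Counting the eigenvalues on $T^*_yW$ we get
$\dim W_k=n+e_j(k,0)>0$, and the eigenspace in the claim has dimension
$e_j(k,k\de_j)+1$. So the equation $dP_j|_y=0$ imposes $e_j(k,k\de_j)+1$
independent linear conditions on $L$. They depend only on the $\C^*$-orbit of $y$.
These orbits form a family of dimension $n+e_j(k,0)-1$. By \eqref{Eq.admissible}
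this is less than the number of conditions. Hence a generic $P_j$ has no critical
points on $W_k$, and $Y_j$ is non-degenerate.
\end{proof}

\subsection{The characteristic is a complete invariant}
\begin{Theorem}\label{Thm.classification}
Let $X,X'$ be $n$-dimensional isolated hypersurface singularities without fast
cycles, presented as perturbations of non-degenerate towers. The following are
equivalent:
\begin{enumerate}
\item the towers have the same characteristic;
\item $X$ and $X'$ are equisingular;
\item the generic plane sections of $X$ and $X'$ are equisingular.
\end{enumerate}
The characteristics that occur are exactly the $n$-admissible sequences. For $n=2$
this is the classification of the isolated IMC singularities in $(\C^3,o)$.
\end{Theorem}
\begin{proof}
The last two statements follow from Proposition \ref{Prop.exist} and Corollary
\ref{Cor.isolated}. For $(2)\Rightarrow(3)$ see \S\ref{Sec.conventions}.vi.

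{\bf Step 1.} $(1)\Rightarrow(2)$. Join the two sets of data $(h,\{P_j\},\{H_j\})$
linearly, with a parameter $\tau\in\C$. Non-degeneracy is a Zariski-open condition,
so it fails for only finitely many $\tau$. Near any other $\tau$ apply Lemma
\ref{Lem.Whitney} to the equations \eqref{Eq.embedding}. The Whitney conditions do
not depend on the embedding, so they hold in $\C^{n+1}$ as well. The complement of
a finite set in $\C$ is connected, hence (2).

{\bf Step 2.} We identify the generic plane section of $X$. Choose the linear
coordinates $x$ so that $Y\to\C^n$ is unramified over $u_0=(1,0,\dots,0)$. Add to
\eqref{Eq.embedding} the equations
\[
x_i=b_ix_1+c_i\big(w_1-h(x)\big),\qquad i=2,\dots,n.
\]
For small $(b,c)$ they describe all the planes in $\C^{n+1}$ near the plane
$V(x_2,\dots,x_n)$. Lemma \ref{Lem.Whitney} applies at $(b,c)=0$. So the curve
$f(tu_0,z)=0$ is equisingular to the generic plane section.

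{\bf Step 3.} $(3)\Rightarrow(1)$. We recover the characteristic from this curve.
Put $x=tu_0$ and $w_i=t^{\om_i}v_i$. Then \eqref{Eq.embedding} becomes
\[
E_i(t,v_1,\dots,v_i)=t^{\om_{i+1}-\de_i}v_{i+1}\quad(i<g),\qquad E_g(t,v)=0,
\]
where $E_i$ is holomorphic in $(t^{1/D},v)$ and $E_i(0,v)=P_i(u_0,v)$. For $t=0$
this triangular system has $p$ simple solutions, and
$\partial P_i/\partial w_i\ne0$ at each of them. They extend to solutions $v(t)$.
These give the $p$ Puiseux roots $z=t^{\om_1}v_1(t)-h(tu_0)$.

Take two solutions $v,v'$ whose values at $t=0$ first differ in the position $j$.
Subtract their equations for $i=1,\dots,j-1$. By induction on $i$, the differences
$v_l-v_l'$ with $l<i$ are $o(v_i-v_i')$, and so
\[
\ord_t(v_i-v_i')=\om_{i+1}-\de_i+\ord_t(v_{i+1}-v_{i+1}').
\]
Therefore the two roots have the contact
\[
\ord_t(z-z')=\kappa_j:=\om_1+\sum_{i<j}(\om_{i+1}-\de_i).
\]
Thus the contacts between distinct roots are $\kappa_1<\dots<\kappa_g$. Exactly
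$m_j\cdots m_g$ roots have contact $\ge\kappa_j$ with a given root, counting that
root itself. The $z$-axis is not tangent to the curve, so these contacts and
numbers are determined by its equisingularity type. They determine the $m_j$, and
then successively the $\om_j$.
\end{proof}

\subsection{Examples}
Below $F_a,F_b,\dots$ denote independent generic forms in $x$ of degrees
$a,b,\dots$

\subsubsection{Prime multiplicity}\label{Sec.prime}
For $j=1$ and $n\ge2$ condition \eqref{Eq.admissible} says that $\de_1\in\Z$. So
the classes with $g=1$ are those of $X=V(z^p-F_b)$, where $b\ge p$. If $p$ is
prime then $g=1$. Hence every isolated IMC hypersurface singularity of prime
multiplicity is semi-weighted-homogeneous, with $n$ equal lowest weights.

Conversely, $V(z^p-F)$ is IMC for any form $F$ of degree $b\ge p$ with an isolated
singularity. (For Brieskorn--Pham surfaces see \cite{BFN}.) Indeed, put
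$(x,z)=(tu,t^{b/p}v)$ with $\|u\|=1$, and $\tau=t^{b/p-1}$. The metric is
equivalent to $dt^2+t^2(|du|^2+\tau^2|dv|^2)$. Away from $v=0$ this is equivalent
to a conical metric. A neighborhood of $B=\{v=0\}$ in the link is a product
$B\times\{|v|\le r\}$. There the metric is equivalent to
\[
dt^2+t^2\big(g_B+(|v|^{p-1}+\tau)^2|dv|^2\big).
\]
Take the map $v\mapsto v\cdot\frac{|v|^{p-1}+\tau}{r^{p-1}+\tau}$. It is the identity
for $|v|=r$. The singular values of its derivative in $v$ are comparable to
$|v|^{p-1}+\tau$, and its derivative in $\log t$ is bounded. So it gives a
bi-Lipschitz map onto the cone. Thus, for prime $p$ and every $n$, each class in
the list contains an IMC germ.

\subsubsection{Surfaces with $g=2$}\label{Sec.height.two}
Let $n=2$ and $a:=\de_1\in\Z$. For $k\de_2\notin\Z$ condition
\eqref{Eq.admissible} says that $k\om_1\notin\Z$, and that $k\de_2\equiv k\om_1$ or
$k\de_2\equiv k\om_2$. Put $\phi=z^{m_1}-F_a$, where $a\ge m_1$, and take $\om_2>a$.
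We get three (overlapping) series.
\[
\begin{array}{l|l|l}
\text{condition}&\text{representative}&\text{degrees}\\\hline
\de_2\equiv0&\phi^{m_2}+F_b&b=\de_2\\
\de_2\equiv\om_1&\phi^{m_2}+zF_b&b=\de_2-\om_1\\
\de_2\equiv\om_2\equiv l\om_1,\ \ 0<l<m_1&\phi^{m_2}+\phi F_c+z^lF_b&
b=\de_2-l\om_1,\ \ c=\de_2-\om_2
\end{array}
\]
The towers of these representatives are non-degenerate. This follows from
Bertini's theorem off $V(w_1,w_2)$, and from the terms linear in $w$ along it.
Together with \S\ref{Sec.prime} this covers all the isolated IMC singularities in
$(\C^3,o)$ of multiplicity $\le7$. For example, in multiplicity $4$ the classes
are, without repetitions:
\begin{gather*}
z^4+F_b\quad(b\ge4),\qquad (z^2-F_a)^2+F_b\quad(a\ge2,\ b>2a),\\
(z^2-F_a)^2+zF_b\quad(a\ge3\text{ odd},\ 2b>3a).
\end{gather*}

\subsubsection{High dimensions}
If all the $\de_j$ are integers, the sequence is $n$-admissible for every $n$. A
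representative is given by $f_1=z$ and $f_{j+1}=f_j^{m_j}-F_{\de_j}$. In particular,
there are IMC surface germs with arbitrary $g$ and arbitrary $m_1,\dots,m_g$.

For $n\ge2g$ there are no other sequences. Indeed, suppose $\de_j\notin\Z$. Then
$e_j(1,0)\ge1-j$ and $e_j(1,\de_j)\le j-1$, so \eqref{Eq.admissible} gives
$n\le2j-1$. Since $2^g\le p$, these iterated binomials represent all the isolated
hypersurface singularities without fast cycles once $n\ge2\log_2p$.

\end{document}
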